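\documentclass{amsart}
\usepackage{amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{\indent\sc Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Crit}{Crit}
\newcommand{\cR}{\mathcal R}

\begin{document}

\title{Total Scalar Curvature and Harmonic Curvature along a Level Set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Besse's conjecture asserts that, on a compact manifold, a critical point of the total scalar curvature among unit volume metrics of constant scalar curvature is Einstein. It is known to hold for metrics with harmonic curvature. We show that the divergence of the curvature need only vanish on an arbitrarily small piece of one level hypersurface of the potential. We then prove the conjecture, in every dimension, under any one of the following conditions: the complete divergence of the curvature vanishes; the sectional curvature is nonnegative; the adjoint of the linearized scalar curvature has a non-trivial kernel.
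\end{abstract}

\section{Introduction}
Let $M$ be a compact connected manifold without boundary, of dimension $n\ge3$. For a metric $g$ on $M$, write $R$, $r_g$, $s_g$ for the Riemann, Ricci and scalar curvatures, and $z_g=r_g-\frac{s_g}ng$. The $L^2$-adjoint of the linearized scalar curvature is
$$s_g'^*(f)=D_gdf-(\Delta_gf)g-fr_g .$$
Restrict the functional $g\mapsto\int_Ms_g\,dv_g$ to metrics of unit volume and constant scalar curvature. Its Euler--Lagrange equation is the critical point equation (CPE)
\begin{equation}\label{cpe}
z_g=s_g'^*(f),
\end{equation}
in which $s_g$ is constant and $f$ has mean value zero. A solution $(g,f)$ is called non-trivial if $f\not\equiv0$. The following problem goes back to Besse \cite{Besse}.
\vskip .5pc\noindent
{\bf Conjecture I.} {\it If $(g,f)$ solves the CPE, then $g$ is Einstein.}
\vskip .5pc
By Obata's theorem \cite{Obata}, a non-trivial Einstein solution is a standard sphere. Lafontaine \cite{Laf} proved the conjecture for conformally flat metrics with $\ker s_g'^*\ne0$, Hwang \cite{Hw00} for $f\ge-1$, and Qing and Yuan \cite{QY} for Bach-flat metrics. Our starting point is the theorem of Yun, Chang and Hwang on harmonic curvature, that is, on metrics with $\delta R=0$.

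\begin{theorem}[\cite{YCH,YCHe}]\label{old}
A non-trivial solution of the CPE with harmonic curvature is isometric to a standard sphere.
\end{theorem}

Later work replaced $\delta R=0$ by the vanishing of the complete divergence $\dv^4\mathcal W$ of the Weyl tensor, together with a second hypothesis. Baltazar \cite{Bal} assumed that the radial Weyl curvature vanishes, and Hwang and Yun \cite{HY19} that the complete divergence of the Bach tensor vanishes. Nonnegative sectional curvature was treated in dimension three in \cite{Bal}, and He \cite{He} weakened this to nonnegative Ricci curvature. For $n\ge4$, Yun and Hwang \cite{YH26} recently proved the conjecture when the sectional curvature is nonnegative \emph{and} $\dv^4\mathcal W\ge0$. Other recent cases are constant $|z_g|$ \cite{LY} and cyclic parallel Ricci tensor \cite{Zhang}.

In this paper we localize Theorem~\ref{old} to the hypersurface
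$$\Sigma=\{x\in M\,|\,f(x)=-1,\ df(x)\ne0\},$$
which was studied by Fang and Yuan \cite{FY} through its Brown--York mass. If $\Sigma$ is empty, then $f\ge-1$ and $g$ is Einstein.

\begin{theorem}\label{main}
Let $(g,f)$ be a non-trivial solution of the CPE on $M$. Suppose that some nonempty relatively open subset $U$ of $\Sigma$ satisfies one of the following conditions.
\begin{itemize}
\item[(i)] $d^Dr_g(\nabla f,\cdot,\cdot)=0$ at the points of $U$. This holds if $\delta R=0$ at these points.
\item[(ii)] The metric induced on $U$ is Einstein (of constant curvature, if $n=3$).
\end{itemize}
Then $(M,g)$ is isometric to a standard sphere.
\end{theorem}

The next two theorems show that each of the two hypotheses of \cite{YH26} is sufficient by itself. We put $\dv^4R=D_jD_kD_iD_lR_{ijlk}$. Since $s_g$ is constant, $\dv^4\mathcal W=\frac{n-3}{n-2}\dv^4R$.

\begin{theorem}\label{thdiv}
Let $(g,f)$ be a non-trivial solution of the CPE on $M$. If $\dv^4R=0$, then $(M,g)$ is isometric to a standard sphere. It suffices that $\dv^4R\ge0$ on one connected component of $\{f<-1\}$.
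\end{theorem}

\begin{theorem}\label{thsec}
Let $(g,f)$ be a non-trivial solution of the CPE on $M$. If the sectional curvature $K$ is nonnegative, then $(M,g)$ is isometric to a standard sphere. It suffices that the negative lower bound
$$K\ge\frac{3s_g}{4n(n-1)(1+f)}$$
holds on one connected component of $\{f<-1\}$.
\end{theorem}

The first assertion of Theorem~\ref{thdiv} was announced in the preprint \cite{YH16}. The argument there rests on the identity $\delta(z_g\circ z_g)=0$, which is asserted for all solutions, compact or not, and which fails (Remark~\ref{example}). We take from \cite{YH16} the idea of integrating $\dv^4R$ over $\{f<-1\}$.

We also remove conformal flatness from Lafontaine's theorem. For $n=3$, compare Hwang \cite{Hw13}.

\begin{theorem}\label{thker}
Let $(g,f)$ be a non-trivial solution of the CPE on $M$. If $\ker s_g'^*\ne0$, then $(M,g)$ is isometric to a standard sphere.
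\end{theorem}

We do not settle Conjecture I in general. By Theorem~\ref{main}, what remains is to find one Einstein piece of $\Sigma$.

The paper is arranged as follows. Section 2 collects consequences of the CPE. In Section 3 we split off a component $E$ of $z_g$ and show that it vanishes to infinite order on $U$. Section 4 treats the special case $E\equiv0$, and Section 5 reduces Theorem~\ref{main} to this case by unique continuation. The other three theorems are proved in Section 6. Theorem~\ref{old} is not used.

\section{Preliminaries}
Let $(g,f)$ be a non-trivial solution; we drop the subscript $g$. The trace of (\ref{cpe}) is $\Delta f=-\frac s{n-1}f$, so $s>0$. Equation (\ref{cpe}) is invariant under scaling of $g$, and we normalize $s=n(n-1)$. With $h=1+f$ it becomes
\begin{equation}\label{hess}
Ddh=hz-fg,\qquad\Delta h=-nf .
\end{equation}

We use orthonormal frames, sum over repeated indices, and write $h_i=D_ih$ and $\dv=-\delta$. Our sign convention is $D_iD_j\omega_k-D_jD_i\omega_k=R_{ijkl}\omega_l$, so that $r_{jl}=R_{ijil}$. Let $C=d^Dr$, that is,
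$$C_{ijk}=D_iz_{jk}-D_jz_{ik}=D_lR_{ijlk}.$$
This tensor is trace-free and its cyclic sum vanishes. For a symmetric two-tensor $b$ put
$$(\cR b)_{ij}=r_{ik}b_{kj}+r_{jk}b_{ki}-2R_{ikjl}b_{kl}.$$
Then $\cR g=0$. Since $\dv z=0$ and $z$ commutes with $r$,
\begin{equation}\label{comm}
D_kD_iz_{jk}=\tfrac12(\cR z)_{ij}.
\end{equation}
The following identities are known; compare \cite{YH26,Zhang}.

\begin{proposition}
On $M$ we have
\begin{gather}
R_{ijkl}h_l=hC_{ijk}+h_i(z-g)_{jk}-h_j(z-g)_{ik},\label{ricid}\\
h(\Delta z-\cR z)_{ij}+(3D_kz_{ij}-D_iz_{jk}-D_jz_{ik})h_k+nz_{ij}=0.\label{ell}
\end{gather}
\end{proposition}
\begin{proof}
Applying $d^D$ to (\ref{hess}) gives (\ref{ricid}). Commuting derivatives twice, we get
$$(\Delta Ddh)_{ij}=D_iD_j\Delta h+(\cR\,Ddh)_{ij}+(D_iz_{jk}+D_jz_{ik}-D_kz_{ij})h_k .$$
By (\ref{hess}), the left side is $h\Delta z+2D_{\nabla h}z-nfz+nfg$, while $Dd\Delta h=-nhz+nfg$ and $\cR\,Ddh=h\cR z$. Since $h-f=1$, (\ref{ell}) follows.
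\end{proof}

Let $B=\{f=-1\}$ and $\Crit(f)=\{df=0\}$, and put $N=\nabla f/|df|$ on $M\setminus\Crit(f)$. We recall some facts from \cite{Hw00,YCH}.

\begin{proposition}\label{basic}
The set $\Sigma$ is a compact hypersurface bounding $\{h<0\}$, with outward normal $N$, and $B\setminus\Sigma$ is finite. On $M\setminus B$, $g$ and $f$ are real analytic in harmonic coordinates. The set $\Crit(f)$ has empty interior. Finally,
\begin{equation}\label{flux}
\int_M|h||z|^2=-2\int_\Sigma|df|\,z(N,N).
\end{equation}
\end{proposition}
\begin{proof}
On $B$ we have $Ddh=g$. Hence a critical point in $B$ is a nondegenerate minimum and is isolated in $B$, which gives the first assertion. Where $h\ne0$, the equations $r=h^{-1}Ddh+(n-h^{-1})g$ and $\Delta h=-nf$ form, in harmonic coordinates, an analytic elliptic system with triangular principal symbol. Its smooth solutions are analytic \cite[Chapter 6]{Morrey}.

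If $df=0$ on an open set, then $f=0$ there by (\ref{hess}). By analyticity $h=1$ on a component of $\{h>0\}$, and this component must be $M$, a contradiction. For (\ref{flux}), integrate $\dv(i_{\nabla f}z)=h|z|^2$ on each side of $\Sigma$.
\end{proof}

In particular $z=0$ if $\Sigma$ is empty. Whenever $z=0$, we have $Ddf=-fg$ with $f$ nonconstant, and $(M,g)$ is the unit sphere by \cite{Obata}. So our task is always to prove $z=0$.

\section{Harmonic Curvature along a Level Set}
On $M\setminus\Crit(f)$ define
$$\alpha=z(N,N),\quad\pi=g-N\otimes N,\quad\Pi=N\otimes N-\frac{\pi}{n-1},\quad E=z-\alpha\Pi .$$
Thus $E=Pz$, where $P$ is the orthogonal projection of symmetric two-tensors onto the orthogonal complement of $g$ and $N\otimes N$. Equation (\ref{ell}) is of first order on $\Sigma$, and this determines the normal derivative of $z$ there.

\begin{lemma}\label{level}
On $\Sigma$ the function $c=|df|$ is locally constant. For $X,Y$ tangent to $\Sigma$ we have $D_XN=X/c$, $z(X,N)=0$, and
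\begin{gather}
D_Nz(X,Y)=\frac1{3c}\big(2\alpha g-(n+2)z\big)(X,Y),\qquad D_Nz(X,N)=\frac12X(\alpha),\label{normal}\\
C(N,X,Y)=-\frac{n-1}{3c}E(X,Y),\qquad C(N,X,N)=-\frac12X(\alpha).\label{cotton}
\end{gather}
The Ricci tensor of $\Sigma$ is
\begin{equation}\label{gauss}
r_\Sigma=2E+\Big((n-2)(1+c^{-2})-\frac{2\alpha}{n-1}\Big)g .
\end{equation}
\end{lemma}
\begin{proof}
Since $Ddh=g$ on $\Sigma$, we have $X(c)=0$ and $D_XN=X/c$. Evaluating (\ref{ricid}) on $(N,X,N)$ and on $(X,N,Y)$ gives $z(X,N)=0$ and $R(X,N,Y,N)=(g-z)(X,Y)$. The Gauss equation now reads $r_\Sigma=2z+(n-2)(1+c^{-2})g$, which is (\ref{gauss}).

Differentiating $i_Nz=\alpha N$ along $\Sigma$, we obtain
$$D_Xz(Y,N)=c^{-1}(\alpha g-z)(X,Y),\qquad D_Xz(N,N)=X(\alpha).$$
Substituting these into (\ref{ell}) with $h=0$ gives (\ref{normal}). Then (\ref{cotton}) follows from the definition of $C$.
\end{proof}

Consequently, for connected $U$, each of the conditions (i) and (ii) of Theorem~\ref{main} is equivalent to
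\begin{equation}\label{hyp}
E=0\ \text{ on }U\quad\text{and}\quad\alpha|_U\text{ is constant}.
\end{equation}
When $n\ge4$, the second half of (\ref{hyp}) follows from the first by (\ref{gauss}) and Schur's lemma.

We next derive a closed system for $E$. Let $d^\top$ and $D^\top$ denote differentiation in the directions orthogonal to $N$, and put
$$a=d^\top\alpha,\qquad\kappa=-\frac1{|df|}\Big(f+\frac{h\alpha}{n-1}\Big),\qquad\beta=D_NE(N,\cdot).$$
We write $L(T_1,\dots,T_j)$ for any expression that is pointwise linear in $T_1,\dots,T_j$, with coefficients smooth on $M\setminus\Crit(f)$.

\begin{lemma}\label{system}
On $M\setminus\Crit(f)$ we have
\begin{gather}
DN=\kappa\pi+L(E),\qquad d^\top|df|=L(E),\qquad d^\top\kappa=L(E,a),\label{dn}\\
a=(n-1)\beta+L(E,D^\top E),\qquad N(\alpha)+n\kappa\alpha=L(E,D^\top E),\label{divz}
\end{gather}
and
\begin{equation}\label{Eeq}
\begin{split}
h\Delta E+|df|\big(3D_NE-N\otimes(\beta+a)&-(\beta+a)\otimes N\big)\\
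&=L(E,D^\top E)+hL(DE,a).
\end{split}
\end{equation}
\end{lemma}
\begin{proof}
For any vector $X$, $|df|D_XN$ is the component of $hz(X)-fX$ orthogonal to $N$. Also $d^\top|df|=hE(N,\cdot)$. This gives (\ref{dn}), and hence
\begin{gather}
D_i\Pi_{jk}=\frac{n\kappa}{n-1}(\pi_{ij}N_k+\pi_{ik}N_j)+L(E),\label{dpi}\\
D_iz_{jk}=(N(\alpha)N_i+a_i)\Pi_{jk}+\frac{n\kappa\alpha}{n-1}(\pi_{ij}N_k+\pi_{ik}N_j)+D_iE_{jk}+L(E).\label{dz}
\end{gather}
Since $E(N,N)=0$, we have $\beta(N)=L(E)$. Moreover $\dv E=\beta+L(D^\top E)$. So the tangential and normal parts of $\dv z=0$ are the two equations (\ref{divz}).

Now apply $P$ to (\ref{ell}). Differentiating $PE=E$ gives
$$PD_NE=D_NE+L(E),\qquad P\Delta E=\Delta E+L(E,DE).$$
By (\ref{dz}), the first order term of (\ref{ell}) is therefore projected to the second term on the left of (\ref{Eeq}), up to $L(E,D^\top E)$. By (\ref{dpi}), $D_{\nabla\alpha}\Pi=L(E,a)$ and
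$$\Delta\Pi=\frac n{n-1}\big(d^\top\kappa\otimes N+N\otimes d^\top\kappa\big)-2n\kappa^2\Pi+L(E,DE).$$
Hence $P\Delta z=\Delta E+L(E,DE,a)$.

It remains to treat $\cR z=\cR E+\frac{n\alpha}{n-1}\cR(N\otimes N)$. Here
$$\cR(N\otimes N)=i_Nr\otimes N+N\otimes i_Nr-2R(\cdot,N,\cdot,N),$$
and $i_Nr=(n-1+\alpha)N+L(E)$. For $X,Y$ orthogonal to $N$, (\ref{ricid}) gives
$$R(X,N,Y,N)=\frac h{|df|}C(X,N,Y)+(g-z)(X,Y).$$
By (\ref{dz}), this is a multiple of $\pi(X,Y)$ up to $L(E,DE)$. Thus $P\cR z=L(E,DE)$, and (\ref{Eeq}) follows.
\end{proof}

\begin{lemma}\label{flat}
If {\rm(\ref{hyp})} holds, then $E$ vanishes to infinite order on $U$.
\end{lemma}
\begin{proof}
Near a point of $U$ take coordinates $(h,y)$ with $y$ constant along the integral curves of $N$, so that $\partial_h=N/|df|$. Write $O(h^m)$ for $h^m$ times a smooth tensor. Suppose that $E=h^mE_m$ with $E_m$ smooth and $m\ge1$; this is true for $m=1$. It suffices to show that $E_m=0$ on $U$.

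We have $D^\top E=O(h^m)$, so (\ref{divz}) gives $\partial_h\alpha=-n\kappa\alpha/|df|+O(h^m)$. Differentiating in $y$ and using (\ref{dn}), we find
$$\partial_h(\partial_y\alpha)=L(\partial_y\alpha)+O(h^m).$$
Since $\partial_y\alpha=0$ on $U$, Gronwall's inequality gives $a=O(h^{m+1})$. Then $\beta=O(h^m)$ by (\ref{divz}). On the other hand,
$$h\Delta E+3|df|D_NE=m(m+2)|df|^2h^{m-1}E_m+O(h^m),$$
and all the other terms of (\ref{Eeq}) are $O(h^m)$. Hence $E_m=0$ on $U$.
\end{proof}

\section{A Special Case}
In this section we treat the case in which $E$ vanishes identically. The metric is then locally a warped product near regular points of $f$, a situation also met in \cite{QY,YCH}. We give a direct proof, whose last step is a form of Schaaf's criterion for the monotonicity of periods \cite{Schaaf}.

\begin{theorem}\label{special}
If $E=0$ on $M\setminus\Crit(f)$, then $g$ is Einstein.
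\end{theorem}
\begin{proof}
Suppose that $z\not\equiv0$. By (\ref{flux}), $\alpha(p)<0$ for some $p\in\Sigma$. Regular points of $f$ are dense. So on the open set $\{z\ne0\}$ the tensor $z$ has a simple eigenvalue extending $\alpha$, and its smooth eigenline extends the line spanned by $N$. Let $\nu$ be a local unit section of this line field, and put $\kappa_\nu=\dv\nu/(n-1)$. By Lemma~\ref{system}, the definition of $\kappa$, and continuity,
$$D\nu=\kappa_\nu(g-\nu\otimes\nu),\qquad\nu(\alpha)=-n\kappa_\nu\alpha,\qquad\kappa_\nu\,\nu(h)=-f-\frac{h\alpha}{n-1}.$$
In particular the integral curves of $\nu$ are geodesics, and the traced Riccati equation is $\nu(\kappa_\nu)+\kappa_\nu^2=-1-\frac\alpha{n-1}$.

Follow the geodesic $\gamma$ with $\gamma'(0)=N(p)$ as long as $z\ne0$, taking $\nu=\gamma'$ along it. Put $\phi(t)=\exp\int_0^t\kappa_\nu$ and $\mu=-\alpha(p)/(n-1)>0$. Then $\alpha=\alpha(p)\phi^{-n}$ and
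\begin{gather}
\phi''=-\phi+\mu\phi^{1-n},\label{phi}\\
\phi'h'-\phi''h=\phi .\label{wr}
\end{gather}
The quantity $\phi'^2+\phi^2+\frac{2\mu}{n-2}\phi^{2-n}$ is constant, so $\phi$ stays in a compact subset of $(0,\infty)$. Hence $|z|$ stays away from zero, and these equations hold for all $t\in\mathbb R$. By (\ref{wr}), $\phi$ is not constant. The potential in (\ref{phi}) is strictly convex, so after translating $t$ we may assume that $\phi$ is even and $2T$-periodic, with $\phi'>0$ on $(0,T)$ and $\phi''(0)>0>\phi''(T)$.

The zeros of $\phi'$ are simple, so two smooth solutions of (\ref{wr}) differ by a constant multiple of $\phi'$. Thus $h(t+2jT)=h(t)+jA\phi'(t)$ for some constant $A$ and all integers $j$. Since $h$ is bounded, $A=0$. Therefore $u(t)=\frac12(h(t)+h(-t))$ is an even $2T$-periodic solution of (\ref{wr}), and $u'(0)=u'(T)=0$. Equation (\ref{wr}) also shows that $u(0)<0<u(T)$ and that $u/\phi'$ is strictly increasing on $(0,T)$. So $u$ changes sign exactly once there.

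Let $v=u'/\phi$. Dividing (\ref{wr}) by $\phi$ and differentiating, we get $v'=-n\mu\phi^{-n-1}u$. As $v(0)=v(T)=0$, it follows that $v>0$ on $(0,T)$. Moreover,
$$(\phi^{n+1}v')'+n\mu\phi v=0 .$$
Now let $m=(n+2)/3$ and $\eta=\phi'\phi^{-m}$. Differentiating
$$\phi^{n+1}\eta'=(\phi''/\phi)\phi^{n+2-m}-m\phi'^2\phi^{n-m}$$
and using (\ref{phi}), we see that the terms in $\phi'\phi''$ cancel and
$$(\phi^{n+1}\eta')'+n\mu\phi\eta=-m(n-m)\phi^{n-m-1}\phi'^3<0\quad\text{on }(0,T).$$
Multiply this by $v$ and integrate over $(0,T)$. Both $v$ and $\eta$ vanish at the endpoints, so the left side integrates to zero. This is a contradiction.
\end{proof}

\begin{remark}\label{example}
Compactness is needed here. Let $\phi$ be a nonconstant solution of (\ref{phi}), and let $g_0$ be the round metric on $S^{n-1}$ of curvature $\phi'^2+\phi^2+\frac{2\mu}{n-2}\phi^{2-n}$. Let $h$ solve $h''=1-h-(n-1)\mu\phi^{-n}h$ with initial values satisfying (\ref{wr}). Then $g=dt^2+\phi^2g_0$ and $h$ solve (\ref{hess}) on $\mathbb R\times S^{n-1}$. The metric is conformally flat with constant scalar curvature, so $C=0$ and $\dv(z\circ z)=\frac12d|z|^2$. This does not vanish identically, since $|z|$ is a nonzero multiple of $\phi^{-n}$.
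\end{remark}

\section{The proof of Theorem~\ref{main}}
We may shrink $U$ so that it is connected. In view of Lemma~\ref{level} and Theorem~\ref{special}, Theorem~\ref{main} reduces to the following statement.

\begin{theorem}\label{global}
If {\rm(\ref{hyp})} holds on a nonempty open subset $U$ of $\Sigma$, then $E=0$ on $M\setminus\Crit(f)$.
\end{theorem}

The system (\ref{Eeq}) degenerates on $\Sigma$, where Proposition~\ref{basic} gives no analyticity. We therefore need a unique continuation lemma of the type introduced by Mazzeo \cite{Mazzeo} and used for Einstein metrics by Biquard \cite{Biq}. We include a proof.

\begin{lemma}\label{uc}
Let $u$ be a smooth tensor field near $p\in\Sigma$ which vanishes to infinite order on $\Sigma$ and satisfies $|h||\Delta u|\le A(|u|+|Du|)$ for a constant $A$. Then $u=0$ near $p$.
\end{lemma}
\begin{proof}
Below, $A$ denotes various constants independent of $\epsilon$ and $\tau$. Passing to components in a local frame, we may regard $u$ as a vector-valued function. It is enough to treat the side $h>0$. Choose coordinates $(h,y)$ centered at $p$, with $y$ ranging over a neighborhood of the closed unit ball. For small $\epsilon<1$ put
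$$\chi=1-|y|^2,\qquad\rho=h/\chi,\qquad G=\{|y|<1,\ 0<\rho<\epsilon\}.$$
On $G$ we have $|d\rho|\ge A^{-1}\chi^{-1}$ and $|D^j\rho|\le A\chi^{-j}$ for $1\le j\le5$. Hence, in the metric $\hat g=|d\rho|^2g$, the gradient of $\rho$ has length one and the covariant derivatives of $\rho$ up to order four are bounded. From now on all operators, norms and integrals refer to $\hat g$, and $\|\cdot\|$ is the norm of $L^2(G)$. The conformal transformation law of the Laplacian turns the hypothesis into
\begin{equation}\label{ineq}
|\Delta u|\le A\rho^{-1}(|u|+|du|).
\end{equation}

Let $v=\theta(\rho)u$, where $\theta$ is a cutoff function equal to $1$ for $\rho\le\epsilon/2$ and to $0$ near $\epsilon$. Put $\varphi=-\log\rho$ and $w=\rho^{-\tau}v$. Since $\chi,\rho\ge h$ on $G$, $w$ and its derivatives decay faster than every power of $h$. So the integrations by parts below have no boundary terms. We have $\rho^{-\tau}\Delta v=Sw+Qw$, where
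$$Sw=\Delta w+\tau^2\rho^{-2}w,\qquad Qw=-\tau\big(2\langle d\varphi,dw\rangle+w\Delta\varphi\big),$$
and integration by parts gives
$$2\int\langle Sw,Qw\rangle=\int4\tau Dd\varphi(\nabla w,\nabla w)+\big(4\tau^3Dd\varphi(\nabla\varphi,\nabla\varphi)-\tau\Delta^2\varphi\big)|w|^2 .$$
Now $Dd\varphi=\rho^{-2}d\rho^2-\rho^{-1}Dd\rho\ge-A\rho^{-1}\hat g$. Also $Dd\varphi(\nabla\varphi,\nabla\varphi)=\rho^{-4}$ and $|\Delta^2\varphi|\le A\rho^{-4}$. Therefore
$$\|\rho^{-\tau}\Delta v\|^2\ge\|Sw\|^2+(4\tau^3-A\tau)\|\rho^{-2}w\|^2-A\epsilon\tau\|\rho^{-1}dw\|^2 .$$
Integrating $\rho^{-2}\langle w,Sw\rangle$ by parts, we also obtain, for large $\tau$,
$$\tau\|\rho^{-1}dw\|^2\le\|Sw\|^2+2\tau^3\|\rho^{-2}w\|^2 .$$
Fix $\epsilon$ with $A\epsilon\le\frac12$. Then $\|\rho^{-\tau}\Delta v\|^2\ge\frac\tau2\|\rho^{-1}dw\|^2+\tau^3\|\rho^{-2}w\|^2$ for large $\tau$, and so
$$\tau\|\rho^{-\tau-1}dv\|^2+\tau^3\|\rho^{-\tau-2}v\|^2\le5\|\rho^{-\tau}\Delta v\|^2 .$$
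By (\ref{ineq}), the contribution of $\{\rho<\epsilon/2\}$ to the right side is absorbed by the left side for large $\tau$. Thus $\int_{\{\rho<\epsilon/2\}}(2\rho/\epsilon)^{-2\tau}|u|^2$ stays bounded as $\tau\to\infty$. Hence $u=0$ on $\{\rho<\epsilon/2\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{global}]
By (\ref{divz}) and (\ref{Eeq}), $|h||\Delta E|\le A(|E|+|DE|)$ near $\Sigma$. So Lemmas~\ref{flat} and \ref{uc} show that $E=0$ on an open subset of $M$. The tensor
$$F=|df|^4E=|df|^4z-\frac{z(\nabla f,\nabla f)}{n-1}\big(n\,df\otimes df-|df|^2g\big)$$
is smooth on $M$ and analytic on $M\setminus B$. Let $Z\ne\emptyset$ be the interior of its zero set, and let $p\in\overline Z$.

If $p\notin\Sigma$, then $p$ has a neighborhood whose intersection with $M\setminus B$ is connected, and $p\in Z$ by analyticity. If $p\in\Sigma$, analyticity gives $F=0$ on one side of $\Sigma$ near $p$. Then $E$ vanishes to infinite order on $\Sigma$ near $p$, and $p\in Z$ by Lemma~\ref{uc}. Thus $Z$ is closed, and $Z=M$.
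\end{proof}

\section{The proofs of Theorems~\ref{thdiv}, \ref{thsec} and \ref{thker}}
By (\ref{flux}) we may assume that $\Sigma\ne\emptyset$. Let $\Omega$ be a connected component of $\{h<0\}$. Its boundary is a nonempty union of components of $\Sigma$. We begin with the complete divergence.

\begin{lemma}\label{divlem}
The one-form $V_j=D_kD_iC_{ijk}$ satisfies $\dv V=\dv^4R$ and
\begin{equation}\label{V}
V(\nabla h)=\tfrac12h|C|^2+\langle i_{\nabla h}C,z\rangle .
\end{equation}
Consequently,
\begin{equation}\label{divint}
\int_\Omega\dv^4R=-\frac{n-1}3\int_{\partial\Omega}\frac{|E|^2}{|df|}.
\end{equation}
\end{lemma}
\begin{proof}
The first statement is the definition of $\dv^4R$. By (\ref{comm}), $D_kC_{ijk}=0$. Hence
$$V_j=(D_kD_i-D_iD_k)C_{ijk}=R_{kijl}C_{ilk},$$
the two Ricci terms cancelling each other. By (\ref{ricid}),
$$V(\nabla h)=-\big(hC_{kil}+h_k(z-g)_{il}-h_i(z-g)_{kl}\big)C_{ilk}.$$
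The cyclic identity gives $C_{kil}C_{ilk}=-\frac12|C|^2$, and (\ref{V}) follows. On $\Sigma$, Lemma~\ref{level} yields $V(N)=\langle i_NC,z\rangle=-\frac{n-1}{3c}|E|^2$. The divergence theorem now gives (\ref{divint}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thdiv}]
Suppose that $\dv^4R\ge0$ on $\Omega$. If $n\ge4$, then $E=0$ on $\partial\Omega$ by (\ref{divint}). So $\partial\Omega$ is Einstein by (\ref{gauss}), and Theorem~\ref{main} applies.

If $n=3$, then $\mathcal W=0$ and (\ref{ricid}) becomes
$$hC_{ijk}=2(h_jz_{ik}-h_iz_{jk})+z_{jl}h_lg_{ik}-z_{il}h_lg_{jk}.$$
Thus $h|C|^2=-4\langle i_{\nabla h}C,z\rangle$, and $V(\nabla h)=\frac14h|C|^2$ by (\ref{V}). It follows that
$$0\ge\int_\Omega h\dv V=\frac14\int_\Omega|h||C|^2 .$$
Hence $C=0$ on $\overline\Omega$, and Theorem~\ref{main} applies again.
\end{proof}

For Theorem~\ref{thsec} we use a Bochner formula. The one in \cite{YH26} has weight $h^2$ and contains $\dv^4R$. With the weight $h^3$ this term does not appear, and the remaining terms have the right signs on $\Omega$.

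\begin{lemma}\label{boch}
Let $\omega_k=z_{ij}D_iz_{jk}$ and $q=\langle\cR z,z\rangle$. Then
\begin{equation}\label{bochner}
\dv\Big(\frac32h^3d|z|^2-2h^3\omega\Big)=h^3\big(|Dz|^2+|C|^2+2q\big)-3nh^2|z|^2 .
\end{equation}
\end{lemma}
\begin{proof}
By (\ref{comm}) and the identity $D_kz_{ij}D_iz_{jk}=|Dz|^2-\frac12|C|^2$,
$$\dv\omega=|Dz|^2-\tfrac12|C|^2+\tfrac12q .$$
The inner product of (\ref{ell}) with $3h^2z$ is
$$\tfrac32\dv(h^3d|z|^2)-3h^3(|Dz|^2+q)-6h^2\omega(\nabla h)+3nh^2|z|^2=0 .$$
Substituting $6h^2\omega(\nabla h)=2\dv(h^3\omega)-2h^3\dv\omega$ gives (\ref{bochner}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thsec}]
Since $h<0$ in $\Omega$ and $h=0$ on $\partial\Omega$, integration of (\ref{bochner}) gives
\begin{equation}\label{bint}
\int_\Omega|h|^3\big(|Dz|^2+|C|^2+2q\big)+3nh^2|z|^2=0 .
\end{equation}
Take an orthonormal basis of eigenvectors of $z$, with eigenvalues $\lambda_i$, and let $K_{ij}$ be the sectional curvatures of its coordinate planes. We have the classical formulae
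$$q=\sum_{i\ne j}K_{ij}(\lambda_i-\lambda_j)^2,\qquad\sum_{i\ne j}(\lambda_i-\lambda_j)^2=2n|z|^2 .$$
In our normalization the hypothesis reads $K\ge-\frac3{4|h|}$ on $\Omega$. It implies $2|h|^3q+3nh^2|z|^2\ge0$. So $C=0$ on $\overline\Omega$ by (\ref{bint}), and Theorem~\ref{main} completes the proof.
\end{proof}

\begin{remark}
When $n=3$ we have $K_{12}=1-\lambda_3$, and so $q=6(|z|^2+\tr z^3)$. Thus (\ref{bint}) proves Conjecture I whenever $\tr z^3\ge-\frac s6|z|^2$. Li and Yu \cite{LY} obtained this with $\frac s{12}$ in place of $\frac s6$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thker}]
Let $u\not\equiv0$ satisfy $s_g'^*(u)=0$, that is, $Ddu=u(z-g)$. As is usual for two potentials, consider $\xi=u\nabla h-h\nabla u$. Then
$$D_i\xi_j=ug_{ij}+u_ih_j-h_iu_j ,$$
so $\xi$ is conformal, with $\mathcal L_\xi g=2ug$. The conformal transformation law of the traceless Ricci tensor gives
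\begin{equation}\label{lie}
\mathcal L_\xi z=-(n-2)\Big(Ddu-\frac{\Delta u}ng\Big)=-(n-2)uz .
\end{equation}
On $\Sigma$ we have $\xi=ucN$, $D_X\xi=uX+cX(u)N$ for tangent $X$, and $D_N\xi=uN-c\nabla^\top u$. By (\ref{normal}), the tangential part of (\ref{lie}) is
$$\frac u3\big(2\alpha g-(n+2)z\big)+2uz=-(n-2)uz ,$$
which says that $uE=0$ on $\Sigma$.

The intrinsic Hessian of $u|_\Sigma$ is
\begin{equation}\label{hessu}
D^\Sigma du=u(z-g)-c^{-1}N(u)g .
\end{equation}
If $u$ vanished on an open subset of $\Sigma$, then $du$ would vanish there as well. The linear equation $u''=(z-g)(\gamma',\gamma')u$ along geodesics $\gamma$ would then force $u\equiv0$. Hence $\{u\ne0\}$ is dense in $\Sigma$, and $E=0$ on $\Sigma$. For $n\ge4$ this gives (\ref{hyp}).

Let $n=3$, and fix a component $\Sigma_0$ of $\Sigma$. By (\ref{normal}), the $(X,N)$ component of (\ref{lie}) is $uX(\alpha)+3\alpha X(u)=0$. So $\alpha u^3$ equals a constant $A$ on $\Sigma_0$. If $A=0$, then $\alpha=0$ on $\Sigma_0$. Suppose that $A\ne0$. By (\ref{hessu}), $\nabla^\top u$ is a conformal vector field on $\Sigma_0$. The Kazdan--Warner identity \cite{BE} states that $\int Y(s)=0$ for every conformal vector field $Y$ on a closed manifold. Together with (\ref{gauss}) it gives
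$$0=\int_{\Sigma_0}\langle d^\top u,d^\top\alpha\rangle=-3A\int_{\Sigma_0}u^{-4}|d^\top u|^2 .$$
Thus $\alpha$ is constant on $\Sigma_0$ in both cases. So (\ref{hyp}) holds in every dimension, and Theorem~\ref{main} completes the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Bal} H. Baltazar, On critical point equation of compact manifolds with zero radial Weyl curvature, arXiv:1709.09681
\bibitem{Besse} A.L. Besse, {\it Einstein Manifolds}, Springer-Verlag 1987
\bibitem{Biq} O. Biquard, Continuation unique \`a partir de l'infini conforme pour les m\'etriques d'Einstein, {\it Math. Res. Lett.} {\bf 15}, 1091--1099 (2008)
\bibitem{BE} J.-P. Bourguignon and J.-P. Ezin, Scalar curvature functions in a conformal class of metrics and conformal transformations, {\it Trans. Amer. Math. Soc.} {\bf 301}, 723--736 (1987)
\bibitem{FY} Y. Fang and W. Yuan, Brown--York mass and positive scalar curvature II: Besse's conjecture and related problems, arXiv:1806.07801
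\bibitem{He} H. He, Critical metrics of the volume functional on three-dimensional manifolds, arXiv:2101.05621
\bibitem{Hw00} S. Hwang, Critical points of the total scalar curvature functional on the space of metrics of constant scalar curvature, {\it Manuscripta Math.} {\bf 103}, 135--142 (2000)
\bibitem{Hw13} S. Hwang, Three dimensional critical point of the total scalar curvature, {\it Bull. Korean Math. Soc.} {\bf 50}, 867--871 (2013)
\bibitem{HY19} S. Hwang and G. Yun, Vacuum static spaces with vanishing of complete divergence of Bach tensor and Weyl tensor, arXiv:1812.11744
\bibitem{Laf} J. Lafontaine, Sur la g\'eom\'etrie d'une g\'en\'eralisation de l'\'equation diff\'erentielle d'Obata, {\it J. Math. Pures Appl.} {\bf 62}, 63--72 (1983)
\bibitem{LY} T. Li and J. Yu, Rigidity of critical point metrics under some Ricci curvature constraints, arXiv:2603.10645
\bibitem{Mazzeo} R. Mazzeo, Unique continuation at infinity and embedded eigenvalues for asymptotically hyperbolic manifolds, {\it Amer. J. Math.} {\bf 113}, 25--45 (1991)
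\bibitem{Morrey} C.B. Morrey, {\it Multiple Integrals in the Calculus of Variations}, Springer-Verlag 1966
\bibitem{Obata} M. Obata, Certain conditions for a Riemannian manifold to be isometric with a sphere, {\it J. Math. Soc. Japan} {\bf 14}, 333--340 (1962)
\bibitem{QY} J. Qing and W. Yuan, A note on static spaces and related problems, {\it J. Geom. Phys.} {\bf 74} (2013), arXiv:1212.1438
\bibitem{Schaaf} R. Schaaf, A class of Hamiltonian systems with increasing periods, {\it J. Reine Angew. Math.} {\bf 363}, 96--109 (1985)
\bibitem{YCH} G. Yun, J. Chang, and S. Hwang, Total scalar curvature and harmonic curvature, {\it Taiwanese J. Math.} {\bf 18}, 1439--1458 (2014)
\bibitem{YCHe} G. Yun, J. Chang, and S. Hwang, Erratum to: Total scalar curvature and harmonic curvature, {\it Taiwanese J. Math.} {\bf 20}, 699--703 (2016)
\bibitem{YH16} G. Yun and S. Hwang, Besse conjecture with vanishing conditions on the Weyl tensor, arXiv:1612.09125
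\bibitem{YH26} G. Yun and S. Hwang, Rigidity of positively curved vacuum static spaces, arXiv:2610.11726
\bibitem{Zhang} F. Zhang, Direct proofs for spaces with cyclic parallel Ricci tensor, arXiv:2610.12930
\end{thebibliography}
\end{document}
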